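\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\spece}{\operatorname{spec}_{\mathrm{ess}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}

\title[Robin eigenvalues on cones by completing a square]{Infinitely many Robin eigenvalues on conical domains by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pankrashkin proved that the attractive Robin Laplacian on a conical domain in $\R^\nu$, $\nu\ge3$, with $C^2$ cross-section has infinite discrete spectrum if the mean curvature of the boundary of the cone is positive somewhere. We give a short, self-contained proof. One identity, obtained by completing a square with an extension of the unit normal, both bounds the essential spectrum and evaluates the energy of explicit test functions. The proof needs no tubular coordinates, model operators or eigenvalue asymptotics. It also covers $C^1$ cones that are $C^2$ near one point of positive mean curvature.
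\end{abstract}

\maketitle

\section{Introduction}

Let $\nu\ge3$. Let $\Lambda\subset\R^\nu$ be a Lipschitz domain such that $t\Lambda=\Lambda$ for all $t>0$ and $\partial\Lambda\setminus\{0\}$ is of class $C^2$. Let $\Omega$ be a Lipschitz domain that coincides with $\Lambda$ outside a ball. Up to a translation, these are the \emph{conical domains smooth at infinity} of \cite{P}. Write $n$ for the outer unit normal, $\sigma$ for the surface measure, and $H=\frac1{\nu-1}\tr \mathrm{d}n$ for the mean curvature.

For $\alpha>0$, let $Q$ be the self-adjoint operator in $L^2(\Omega)$ with quadratic form
\[
q[u]=\int_\Omega|\nabla u|^2\dd x-\alpha\int_{\partial\Omega}u^2\dd\sigma,
\qquad u\in H^1(\Omega).
\]
The form is real, so we work with real-valued functions.

\begin{theorem}[Pankrashkin {\cite[Theorem 6]{P}}]\label{main}
Suppose that outside every ball there is a point of $\partial\Omega$ at which $H>0$. Then, for every $\alpha>0$, the discrete spectrum of $Q$ is infinite. More precisely, $\inf\spece Q=-\alpha^2$, and $Q$ has infinitely many eigenvalues below $-\alpha^2$.
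\end{theorem}

\subsection*{Previous work}
The only proof of Theorem~\ref{main} in this generality that we know is the original one. It relies twice on the strong coupling analysis of Pankrashkin and Popoff \cite{PP}, which uses tubular coordinates, Dirichlet--Neumann bracketing and one-dimensional model operators. First, the lower bound for the essential spectrum is obtained from a Persson-type formula, a smoothing of the vertex and \cite[Section 7]{PP}. Second, the test functions are estimated by \cite[Lemma 4.1]{PP}, followed by bounds on the metric tensor of the boundary and a further rescaling.

Bruneau and Popoff \cite{BP} later found the bottom of the essential spectrum for a class of cones with singular cross-sections, by a multiscale analysis. For $\nu=3$ and $C^4$ cross-sections, Bruneau, Pankrashkin and Popoff \cite{BPP} obtained the asymptotics of the eigenvalue counting function. This gives another proof in that case, again through tubular coordinates and an effective operator on the boundary.

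\subsection*{What is new}
Our contribution is the proof. Both halves of the theorem follow from the identity \eqref{id} below, in which the mean curvature enters as the divergence of an extension of the normal.
\begin{itemize}
\item Dropping the square in \eqref{id} bounds the essential spectrum (Lemma~\ref{ess}).
\item For a fixed cut-off function times an explicit exponential, the square tends to zero by dominated convergence, and only the curvature term remains (Lemma~\ref{lim}). No remainder has to be estimated.
\end{itemize}
As a by-product, Proposition~\ref{c1} weakens the smoothness assumption.

The final step, which uses dilations to produce test functions with disjoint supports, follows the strategy of \cite{P}. Completing a square with a vector field is a classical device for proving Hardy inequalities. Applying the divergence theorem to $u^2X$ is also the usual route to trace inequalities \cite[Theorem 1.5.1.10]{G}; see \cite{BKL} for a sharp trace inequality in the Robin setting. Exponential test functions are standard for Robin problems; in \cite{KP}, for example, they are used in tubular coordinates.

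\subsection*{Background}
Besides the divergence theorem, Weyl's criterion and the min-max principle, we use two textbook facts about uniformly Lipschitz domains such as $\Omega$.
\begin{itemize}
\item[(A)] For each $\varepsilon>0$ there is $C_\varepsilon$ such that
\[
\|u\|_{L^2(\partial\Omega)}^2\le\varepsilon\|\nabla u\|_{L^2(\Omega)}^2+C_\varepsilon\|u\|_{L^2(\Omega)}^2,\qquad u\in H^1(\Omega).
\]
Hence $Q$ is well defined and bounded below, and its form norm is equivalent to the $H^1$ norm.
\item[(B)] For each ball $B$, the restriction $H^1(\Omega)\to L^2(\Omega\cap B)$ and the trace $H^1(\Omega)\to L^2(\partial\Omega\cap B)$ are compact.
\end{itemize}

\section{The proof}

\subsection*{The identity}
For $D\in\{\Omega,\Lambda\}$ and $\beta>0$, put
\[
a^D_\beta[u]=\int_D\big(|\nabla u|^2+\beta^2u^2\big)\dd x-\beta\int_{\partial D}u^2\dd\sigma .
\]
Thus $a^\Omega_\alpha$ is the form of $Q+\alpha^2$. If $X$ is a $C^1$ vector field on $\R^\nu$ and $u\in H^1(D)$ has bounded support, then
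\begin{equation}\label{id}
\begin{aligned}
a^D_\beta[u]={}&\int_D\Big(|\nabla u-\beta uX|^2+\beta^2(1-|X|^2)u^2-\beta u^2\dv X\Big)\dd x\\
&-\beta\int_{\partial D}(1-X\cdot n)\,u^2\dd\sigma .
\end{aligned}
\end{equation}
Indeed, the first integrand equals $|\nabla u|^2+\beta^2u^2-\beta\dv(u^2X)$, so \eqref{id} is the divergence theorem. If $X$ and $\dv X$ are bounded, then \eqref{id} extends by density to all $u\in H^1(D)$.

\subsection*{Extending the normal}
Each point of $\partial\Lambda\setminus\{0\}$ has arbitrarily small bounded open neighbourhoods $U$ such that, in suitable orthonormal coordinates $x=(y,z)\in\R^{\nu-1}\times\R$,
\[
\Lambda\cap U=\{z>f(y)\}\cap U,\qquad f\in C^2(\R^{\nu-1}).
\]
We call such a set $U$ a \emph{chart}, and we put
\[
W(y)=\sqrt{1+|\nabla f(y)|^2},\qquad N(y,z)=\frac{(\nabla f(y),-1)}{W(y)} .
\]
Then $N$ is a $C^1$ unit vector field on $\R^\nu$, and
\begin{equation}\label{N}
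N=n,\qquad \dv N=(\nu-1)H\qquad\text{on }\partial\Lambda\cap U.
\end{equation}
For the second equality, note that the tangential directions contribute $\tr\mathrm{d}n$ to $\dv N$, while the normal direction contributes $n\cdot\partial_nN=\frac12\partial_n|N|^2=0$.

\begin{lemma}\label{ess}
We have $\spece Q\subset[-\alpha^2,\infty)$.
\end{lemma}

\begin{proof}
Cover the compact set $K=\partial\Lambda\cap\{|x|=1\}$ by finitely many charts $U_i$, with fields $N_i$. Choose $0\le\chi_i\in C_c^\infty(U_i)$ with $\sum_i\chi_i\le1$ everywhere and $\sum_i\chi_i=1$ on $K$. Let $\eta\colon[0,\infty)\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Define
\[
X(x)=\eta(|x|)\sum_i(\chi_iN_i)\big(x/|x|\big).
\]
This field is $C^1$ and satisfies $|X|\le1$. It is homogeneous of degree $0$ for $|x|\ge1$, so $|\dv X|\le C/(1+|x|)$. The normal of a cone is constant along rays, so $X=n$ on $\partial\Omega$ outside some ball $B$. Dropping the two nonnegative terms in \eqref{id} gives
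\begin{equation}\label{low}
a^\Omega_\alpha[u]\ge-C\alpha\int_\Omega\frac{u^2}{1+|x|}\dd x-2\alpha\int_{\partial\Omega\cap B}u^2\dd\sigma,
\qquad u\in H^1(\Omega).
\end{equation}

Let $\lambda\in\spece Q$. By Weyl's criterion there is an $L^2$-orthonormal sequence $(u_k)$ in the domain of $Q$ with $(Q-\lambda)u_k\to0$. Then $a^\Omega_\alpha[u_k]\to\lambda+\alpha^2$. By (A), the sequence is bounded in $H^1(\Omega)$, and hence tends weakly to $0$ there. By (B) and the decay of the weight $1/(1+|x|)$, both integrals in \eqref{low} tend to $0$ for $u=u_k$. Therefore $\lambda+\alpha^2\ge0$.
\end{proof}

\begin{lemma}\label{lim}
Let $U$ be a chart and let $\varphi\in C_c^\infty(U)$. Put $\rho=(z-f(y))/W(y)$ and $u_\beta=\varphi e^{-\beta\rho}\in C^1_c(U)$. Then
\[
\lim_{\beta\to\infty}a^\Lambda_\beta[u_\beta]=-\frac{\nu-1}{2}\int_{\partial\Lambda}H\varphi^2\dd\sigma .
\]
\end{lemma}

\begin{proof}
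Regard $W$ as a function on $\R^\nu$. Then $\nabla\rho=-N-\rho\nabla\log W$, so
\[
\nabla u_\beta-\beta u_\beta N=e^{-\beta\rho}\big(\nabla\varphi+\beta\rho\,\varphi\nabla\log W\big).
\]
Put $F=\varphi^2\dv N$, a continuous function with compact support in $U$. The identity \eqref{id} with $X=N$ becomes
\[
a^\Lambda_\beta[u_\beta]=\int_{\Lambda\cap U}e^{-2\beta\rho}\big|\nabla\varphi+\beta\rho\,\varphi\nabla\log W\big|^2\dd x-\int_{\Lambda\cap U}\beta e^{-2\beta\rho}F\dd x .
\]
We have $\rho>0$ in $\Lambda\cap U$. The functions $e^{-t}$ and $te^{-t}$ are bounded on $(0,\infty)$ and tend to $0$ at infinity. So the first integral tends to $0$ by dominated convergence.

In the second integral, substitute $z=f(y)+tW(y)/\beta$. It becomes
\[
\int_{\R^{\nu-1}}\int_0^\infty e^{-2t}\,F\big(y,f(y)+tW(y)/\beta\big)\,W(y)\dd t\dd y .
\]
By dominated convergence, this tends to
\[
\frac12\int_{\R^{\nu-1}}F\big(y,f(y)\big)\,W(y)\dd y=\frac12\int_{\partial\Lambda}F\dd\sigma .
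\]
By \eqref{N}, $F=(\nu-1)H\varphi^2$ on $\partial\Lambda\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On $\partial\Lambda\setminus\{0\}$ we have $H(tx)=H(x)/t$. The hypothesis therefore gives a point $p\in\partial\Lambda$ with $|p|=1$ and $H(p)>0$. Choose a chart $U\subset\{\frac12<|x|<2\}$ around $p$ with $H>0$ on $\partial\Lambda\cap U$, and choose $\varphi\in C_c^\infty(U)$ with $\varphi(p)\ne0$. By Lemma~\ref{lim}, $a^\Lambda_\beta[u_\beta]<0$ for all large $\beta$.

The function $v_R(x)=u_{\alpha R}(x/R)$ is supported in the shell $\{R/2<|x|<2R\}$. For large $R$, the domains $\Omega$ and $\Lambda$ coincide in this shell, and scaling gives
\[
a^\Omega_\alpha[v_R]=R^{\nu-2}\,a^\Lambda_{\alpha R}[u_{\alpha R}]<0 .
\]
Take $R=4^j$ for all large integers $j$. The corresponding functions have disjoint supports, so $a^\Omega_\alpha$ is negative definite on their span, which is infinite-dimensional. By Lemma~\ref{ess} and the min-max principle, $Q$ has infinitely many discrete eigenvalues below $-\alpha^2$. Since $Q$ is bounded below, they have an accumulation point, which by Lemma~\ref{ess} must be $-\alpha^2$. Hence $\inf\spece Q=-\alpha^2$.
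\end{proof}

\section{A by-product: less regular cones}

\begin{prop}\label{c1}
The conclusions of Theorem~\ref{main} remain true if $\partial\Lambda\setminus\{0\}$ is only of class $C^1$, provided that it is $C^2$ near one point $p\neq0$ with $H(p)>0$.
\end{prop}

\begin{proof}
The test functions use a single chart around $p/|p|$, so only Lemma~\ref{ess} needs to be checked. Fix $\theta\in(0,1)$. Since $n$ is continuous on $K$, we can cover $K$ by finitely many open sets $U_i$ with constant unit vectors $e_i$ such that $e_i\cdot n\ge\theta$ on $K\cap U_i$. Define $X$ as in Lemma~\ref{ess}, with $e_i/\theta$ in place of $N_i$. Then $|X|\le1/\theta$, $|\dv X|\le C_\theta/(1+|x|)$, and $X\cdot n\ge1$ on $\partial\Omega\setminus B$. By \eqref{id},
\[
a^\Omega_\alpha[u]\ge\alpha^2(1-\theta^{-2})\int_\Omega u^2\dd x-C_\theta\alpha\int_\Omega\frac{u^2}{1+|x|}\dd x-\frac{2\alpha}{\theta}\int_{\partial\Omega\cap B}u^2\dd\sigma .
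\]
The same Weyl sequence argument gives $\inf\spece Q\ge-\alpha^2/\theta^2$. Now let $\theta\to1$.
\end{proof}

\end{document}
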